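\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A quadratic embedding of pairs of orthogonal partial latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula which embeds any two orthogonal partial latin squares of order $n$ in two orthogonal latin squares of order $n^2$. This yields a short proof of the embedding theorem of Donovan and Yaz{\i}c{\i} and, for $n\geq 2$, lowers their bounds $16n^4$ and $48n^4$ to $n^2$ and $3n^2$.
\end{abstract}

\section{Introduction and Definitions}

Write $[n]$ for the set $\{0,1,\dots,n-1\}$. A {\em partial latin square} of order $n$ is a set $P\subseteq[n]^3$ in which any two distinct triples agree in at most one coordinate. A triple $(r,c,e)\in P$ records that the cell in row $r$ and column $c$ is filled with the symbol $e$. When all $n^2$ cells are filled, $P$ is a {\em latin square}.

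If $P$ and $Q$ are partial latin squares of order $n$ with the same filled cells, their {\em superposition} is
\begin{align*}
S(P,Q)=\{(r,c,e,e')\mid (r,c,e)\in P\mbox{ and }(r,c,e')\in Q\},
\end{align*}
and they are {\em orthogonal} if no pair $(e,e')$ arises from two different cells. The pair $(P,Q)$ is {\em embedded} in a pair $({\cal A},{\cal B})$ of orthogonal latin squares if $P\subseteq{\cal A}$ and $Q\subseteq{\cal B}$.

\begin{example}\label{ex:small}
The two arrays in Figure~\ref{fig:small} are orthogonal. They cannot be completed at order $3$, since no symbol is available for cell $(1,2)$ of $P$.
\end{example}

\begin{figure}[h]
\begin{align*}
P=\begin{array}{|c|c|c|}
\hline
0&1& \\ \hline
2&0& \\ \hline
 & &1\\ \hline
\end{array}
&&
Q=\begin{array}{|c|c|c|}
\hline
0&1& \\ \hline
1&2& \\ \hline
 & &2\\ \hline
\end{array}
\end{align*}
\caption{Orthogonal partial latin squares with no completion}\label{fig:small}
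\end{figure}

Evans \cite{Evans} showed in 1960 that order $2n$ is enough to embed a single partial latin square of order $n$, and asked whether orthogonal pairs have finite embeddings. Lindner \cite{Lindner} proved that they do, but without a polynomial bound on the order. Jenkins \cite{Jenkins} embedded one partial latin square in a latin square of order $4n^2$ having an orthogonal mate. The first polynomial bound with both squares prescribed is due to Donovan and Yaz{\i}c{\i} \cite{DY}, who obtained an embedding of order at most $16n^4$, and one of every order $t\geq48n^4$. Their proof first makes the symbols of one square distinct and builds a product over an elementary abelian $2$-group. It then restores the repeated symbols by trading intercalates, which must be kept disjoint.

Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY} later used that theorem to embed a pair in larger sets of mutually orthogonal latin squares; see also their survey \cite{survey}. Potapov \cite{Potapov} embedded arbitrary codes in MDS codes by switching subcodes, which for orthogonal pairs gives an order exponential in $n$. For sufficiently large $n$, the decomposition results of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} give embeddings of every order $t\geq 10^8n$. That bound is asymptotically better than the one obtained here, but it rests on iterative absorption and fractional clique decompositions.

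In this paper we embed every orthogonal pair of order $n$ in a pair of order $n^2$. The whole argument is in Section~\ref{sc:basic}. It uses no trades and no earlier embedding theorem, only the fact that a bijection between two subsets of $[n]$ extends to a permutation of $[n]$. In Section~\ref{sc:general} we deduce the full theorem of \cite{DY}. The passage to all larger orders is made, just as in \cite{DY}, by the theorem of Heinrich and Zhu \cite{HZ} on complete squares.

Several ingredients have appeared before. Rows and columns are indexed by ordered pairs, with the given array in one corner, in \cite{DY} and \cite{DGY}. Potapov \cite{Potapov} treats the squares as a code, and he extends partial permutations one at a time to embed a single partial latin square at order $n^2$. Attaching a further coordinate to each point, so as to turn a design of higher index into one of index one, is an idea of Wilson \cite{Wilson}. Shifting one coordinate by a function of the others is the familiar reversible step of a Feistel network, and local rules which act as permutations in two of their variables are used to build orthogonal latin squares in \cite{MFL}. To the best of our knowledge, the cyclic formula \eqref{eq:f} and the bound $n^2$ for all $n$ are new.

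It will be convenient to work with superpositions throughout. By the definitions, a set $S\subseteq[n]^4$ is the superposition of a pair of orthogonal partial latin squares exactly when
\begin{align}
\mbox{any two distinct quadruples of $S$ agree in at most one coordinate.}\label{eq:agree}
\end{align}
The two squares are recovered by deleting the last and the next to last coordinate, respectively. They are latin squares exactly when $|S|=n^2$, and an embedding of pairs is just an inclusion of superpositions.

\section{The basic construction}\label{sc:basic}

Let $S=S(P,Q)$, where $P$ and $Q$ are orthogonal partial latin squares of order $n$. We write quadruples as $x=(x_0,x_1,x_2,x_3)$, with subscripts read modulo $4$. Subtraction in $[n]$ is modulo $n$.

Fix a subscript $i$ and an element $a\in[n]$. By \eqref{eq:agree}, the quadruples $s\in S$ with $s_i=a$ have distinct values of $s_{i+1}$ and distinct values of $s_{i+2}$. Hence, as $s$ runs over these quadruples, $s_{i+1}\mapsto s_{i+2}$ is a bijection between two (possibly empty) subsets of $[n]$. Extend it in any way to a permutation $\pi_{i,a}$ of $[n]$.

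Having done this for all $i$ and $a$, define four maps $f_i:[n]^4\to[n]\times[n]$ by
\begin{align}
f_i(x)=\bigl(x_i,\ x_{i+2}-\pi_{i,x_i}(x_{i+1})\bigr),\qquad i=0,1,2,3.\label{eq:f}
\end{align}
These four values will be a row, a column and the two symbols in that cell. We first check that any two of them determine $x$.

\begin{lemma}\label{lem:two}
Let $x,y\in[n]^4$ and let $i,j$ be distinct subscripts. If $f_i(x)=f_i(y)$ and $f_j(x)=f_j(y)$, then $x=y$.
\end{lemma}

\begin{proof}
Since every $\pi_{k,a}$ is a permutation, an equality $f_k(x)=f_k(y)$ implies that
\begin{align}
x_k=y_k,\qquad\mbox{and}\qquad \bigl(x_{k+1}=y_{k+1}\iff x_{k+2}=y_{k+2}\bigr).\label{eq:rule}
\end{align}
In particular $x_j=y_j$. Interchanging $i$ and $j$ if necessary, we may assume that $j$ is $i+1$ or $i+2$. Then \eqref{eq:rule} with $k=i$ shows that $x$ and $y$ agree in coordinates $i$, $i+1$ and $i+2$. The only remaining coordinate, $i+3$, is one of $j+1$ and $j+2$, so \eqref{eq:rule} with $k=j$ shows that they agree there too.
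\end{proof}

\begin{theorem}\label{thm:basic}
Every pair $(P,Q)$ of orthogonal partial latin squares of order $n$ has an embedding in orthogonal latin squares of order $n^2$.
\end{theorem}

\begin{proof}
Identify $(a,b)\in[n]\times[n]$ with the integer $a+bn\in[n^2]$, so that $(a,0)$ is identified with $a$, and let
\begin{align*}
{\cal T}=\{(f_0(x),f_1(x),f_2(x),f_3(x))\mid x\in[n]^4\}\subseteq[n^2]^4.
\end{align*}
By Lemma~\ref{lem:two}, different choices of $x$ give quadruples which agree in at most one coordinate. Thus ${\cal T}$ satisfies \eqref{eq:agree} and has $(n^2)^2$ elements, so it is the superposition of two orthogonal latin squares of order $n^2$. If $s\in S$, then the choice of the permutations gives $f_i(s)=(s_i,0)$ for every $i$. Hence $S\subseteq{\cal T}$.
\end{proof}

\begin{example}
For the pair in Example~\ref{ex:small} we have
\begin{align*}
S=\{0000,\ 0111,\ 1021,\ 1102,\ 2212\}.
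\end{align*}
One choice of permutations, each listed by its values at $0,1,2$, is
\begin{align*}
\begin{array}{c|cccc}
\pi_{i,a}&i=0&i=1&i=2&i=3\\ \hline
a=0&012&021&021&012\\
a=1&201&210&102&102\\
a=2&021&021&012&012
\end{array}
\end{align*}
Figure~\ref{fig:large} shows the resulting squares superimposed, with the entries of $P$ and $Q$ in bold.
\end{example}

\begin{figure}[h]
\begin{align*}
\begin{array}{|ccc|ccc|ccc|}
\hline
\mathbf{00}&\mathbf{11}&84&37&45&58&62&73&26\\
\mathbf{21}&\mathbf{02}&75&88&30&13&56&64&47\\
63&86&\mathbf{12}&04&57&40&35&28&71\\ \hline
42&23&06&70&81&34&17&55&68\\
36&44&27&61&72&85&08&10&53\\
15&38&51&43&66&22&74&07&80\\ \hline
87&65&48&52&03&76&20&31&14\\
78&50&33&16&24&67&41&82&05\\
54&77&60&25&18&01&83&46&32\\ \hline
\end{array}
\end{align*}
\caption{An embedding of order $9$ for the pair in Figure~\ref{fig:small}}\label{fig:large}
\end{figure}

\section{General embedding}\label{sc:general}

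To reach orders which are not perfect squares we quote one result. It concerns complete latin squares only, and it plays the same part here as in the last step of \cite{DY}.

\begin{theorem}[Heinrich and Zhu \cite{HZ}]\label{thm:HZ}
If $t\geq3v$ and $t\neq6$, then every pair of orthogonal latin squares of order $v$ has an embedding in orthogonal latin squares of order $t$.
\end{theorem}

We can now give the full statement, whose last sentence is the theorem of Donovan and Yaz{\i}c{\i}. The exclusion of $t=6$ matters only when $n=1$.

\begin{corollary}
Every pair $(P,Q)$ of orthogonal partial latin squares of order $n$ has embeddings in orthogonal latin squares
\begin{itemize}
\item[(i)] of order $q^2$, for every integer $q\geq n$, and
\item[(ii)] of order $t$, for every integer $t\geq3n^2$ with $t\neq6$.
\end{itemize}
In particular, it has an embedding of order $2^{4m}$ whenever $n\leq2^m$, an embedding of order at most $16n^4$, and an embedding of every order $t\geq48n^4$.
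\end{corollary}

\begin{proof}
Since $[n]\subseteq[q]$, we may regard $(P,Q)$ as a pair of order $q$, and Theorem~\ref{thm:basic} gives (i). Applying Theorem~\ref{thm:HZ} with $v=n^2$ to the squares of Theorem~\ref{thm:basic} gives (ii). The three final assertions follow, in turn, from (i) with $q=2^{2m}$, from (i) with $q=n$, and from (ii).
\end{proof}

\end{document}
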